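\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cm}{C^*_{max}(X)}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\girth}{girth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Higher index theory for graphs with large girth\\ via a Toeplitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

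\maketitle

\begin{abstract}
In this paper we give a short, elementary proof of a theorem of Willett and Yu: the maximal coarse Baum-Connes conjecture holds for any bounded degree sequence of finite graphs whose girths tend to infinity.

Colouring the edges makes the maximal Roe algebra, modulo compact operators, a retract of a full crossed product by a single free group. One Toeplitz extension and one explicit homotopy then show that $K_0$ is generated by diagonal projections and that $K_1$ is detected by Fredholm indices on half-trees. No case of the Baum-Connes conjecture is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the higher index theory of spaces of graphs with large girth, a class that includes many expanders. Our aim is to give an elementary proof of the following result of Willett and Yu \cite[Theorem 1.1]{WY2}.

\begin{theorem}\label{main}
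For every bounded geometry space of graphs $X=\sqcup G_n$ with $\girth(G_n)\to\infty$, the maximal coarse assembly map
$$
\mu:\lim_{R\to\infty}K_*(P_R(X))\to K_*(\cm)
$$
is bijective in both degrees.
\end{theorem}

The earlier approaches known to us all rest on the infinite dimensional Dirac-dual-Dirac method of Higson and Kasparov \cite{HK}.
\begin{itemize}
\item Willett--Yu \cite{WY2} run this method uniformly over the universal covers of the graphs, using twisted Roe algebras and localization algebras. Chen--Wang--Yu \cite{CWY} extend the argument to fibred coarse embeddings into Hilbert space.
\item Finn-Sell--Wright \cite{FW} and Finn-Sell \cite{F} show that the boundary of the coarse groupoid is a-T-menable, and then invoke Tu's extension of the Higson--Kasparov theorem to groupoids \cite{Tu}.
\item For box spaces, Oyono-Oyono--Yu \cite{OY} reduce the problem to the maximal Baum-Connes conjecture with coefficients for the underlying group.
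\end{itemize}

The proof below uses only basic $C^*$-algebra $K$-theory, the $K$-homology of a graph, and the definition of $\mu$. Two observations keep it short. First, the Roe algebra need not be identified with a crossed product: a retraction suffices, and any edge colouring provides one. Second, only a fragment of the Pimsner--Voiculescu sequence is needed, and for full crossed products that fragment has a short direct proof.

Several ingredients are borrowed. Labelling the edges of $X$ by generators of a free group is an idea of Finn-Sell--Wright \cite{FW}, who obtain a partial action in this way. Our maps $\pi$ and $\sigma$, and the argument for injectivity in degree zero, are adapted from \cite[Propositions 2.8 and 2.10]{OY}. Theorem \ref{pv} is not new: it follows from the work of Pimsner--Voiculescu \cite{PV} and Cuntz \cite{Cu}. We prove it in full, using a two-sided form of the Toeplitz extensions of \cite{PV,Pi}, the comparison of vertices and edges due to Julg--Valette \cite{JV}, and a generator-by-generator homotopy as in \cite{Cu}. Proposition \ref{index}(ii) is a one-dimensional analogue of Roe's partitioned manifold index theorem \cite{Roe}.

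\subsection*{Outline of the paper}

Section \ref{notsec} fixes notation and recalls the textbook facts that we use. Section \ref{stratsec} constructs the retraction, and deduces Theorem \ref{main} from two statements about the crossed product. Section \ref{toepsec} proves the first of these, which controls its $K$-theory. Section \ref{indsec} proves the second, a computation of Fredholm indices.

\section{Notation}\label{notsec}

We use the definitions of \cite{WY1}, with the following notation.

\begin{itemize}
\item $H$, $\K$. A separable infinite dimensional Hilbert space, and its compact operators.
\item $X=\sqcup G_n$. A space as in Theorem \ref{main}. Thus each $G_n$ is a finite connected simplicial graph with its edge metric, the vertex degrees are uniformly bounded, and both $\girth(G_n)$ and $d(G_n,X\setminus G_n)$ tend to infinity. We write $X_{<N}=\sqcup_{n<N}G_n$ and $X_{\geq N}=\sqcup_{n\geq N}G_n$.
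\item $|X|$, $E$. The one-dimensional complex $\sqcup|G_n|$, and its set of oriented edges. The reverse of $e\in E$ is $\bar e$.
\item $\C[X]$. The $*$-algebra of bounded finite propagation operators $T=(T_{y,x})$ on $l^2(X,H)$ with entries in $\K$. Its norm closure is $C^*(X)$ and its enveloping $C^*$-algebra is $\cm$. Bounded finite propagation operators with arbitrary entries act as multipliers of $\cm$.
\item $\K_X$. The closure in $\cm$ of the matrices with finitely many non-zero entries. This is an ideal, isomorphic to $\K(l^2(X,H))$.
\item $D=l^\infty(X,\K)$. The diagonal subalgebra of $\C[X]$. One has $K_1(D)=0$, and pointwise rank identifies $K_0(D)$ with the group $\Z^X$ of all functions $X\to\Z$; see \cite[Section 2.7]{WYbook}.
\item $P_R(X)$. The Rips complex, whose simplices are the subsets of diameter at most $R$. The inclusion $|X|\subseteq P_1(X)$ induces a map of locally finite $K$-homology groups
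$$j:K_*(|X|)\to\lim_{R\to\infty}K_*(P_R(X)).$$
\end{itemize}

We also need three standard facts; see \cite{HR} for $K$-homology and assembly, and \cite{GWY} or \cite[Section 2]{OY} for the maximal version. Other conventions change the formulas only by an overall sign.

\begin{enumerate}[(F1)]
\item The exact sequence of the pair $(|X|,X)$ computes $K_*(|X|)$. The map $\Z^X=K_0(X)\to K_0(|X|)=\prod_n\Z$ is onto, and is given by summing over each $G_n$. The group $K_1(|X|)$ is the group of \emph{cycles}: functions $\zeta:E\to\Z$, not necessarily bounded, such that $\zeta(\bar e)=-\zeta(e)$ and the values on the edges leaving any vertex sum to zero. Here $\zeta(e)$ is the index pairing of $\zeta$ with the function $\omega_e$ that equals $e^{2\pi it}$ at distance $t$ along $e$, and $1$ off $e$.

\item The composition $\Z^X\to K_0(|X|)\xrightarrow{\mu j}K_0(\cm)$ is the map induced by the inclusion $D\subseteq\cm$.

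\item Cut each edge at its midpoint, so that $|X|$ is partitioned into Borel stars $B_x$, $x\in X$. Take an ample non-degenerate representation of $C_0(|X|)$. Identifying the range of each projection $1_{B_x}$ with $H$, regard it as a representation on $l^2(X,H)$. Any $\zeta\in K_1(|X|)$ is represented by $2P-1$, where $P$ is bounded and self-adjoint, and $[P,f]$ and $f(P^2-P)$ are compact for all $f\in C_0(|X|)$. Using a partition of unity, we may take $P$ to have propagation at most $1/4$ for the path metric on $|X|$, in which distinct components are infinitely far apart. We then say that $P$ \emph{represents} $\zeta$. In this case $P^2-P\in\C[X]$, and
$$
\mu j(\zeta)=[e^{2\pi iP}]\in K_1(\cm),\qquad \zeta(e)=\Index\big(1+P(\omega_e-1)\big).
$$
\end{enumerate}

\section{Strategy for the proof}\label{stratsec}

In this section we compare $\cm$ with a crossed product, state the two results that we need about the crossed product, and deduce Theorem \ref{main}.

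As the degrees are bounded, we may colour the edges of $X$ by a finite set $S$ so that edges sharing a vertex have different colours. Let $F$ be the free group on $S$, and put $\Sigma=S\sqcup S^{-1}$. Let $s\in S$ act on $X$ by exchanging the endpoints of each edge of colour $s$ and fixing all other vertices. This defines an action of $F$ that preserves each $G_n$.

Label the two orientations of each edge of colour $s$ by $s$ and $s^{-1}$, in either order. An oriented edge is determined by its initial vertex $x$ and its label $s\in\Sigma$; it ends at $sx$, and its reverse has label $s^{-1}$. We thus regard $E$ as a subset of $X\times\Sigma$, and extend cycles by zero to $X\times\Sigma$.

For each unordered pair $x,y$ in the same $G_n$, choose a shortest path between them. Let $c(y,x)\in F$ be the product, from right to left, of the labels met in going from $x$ to $y$. Then
$$c(y,x)x=y,\qquad c(x,y)=c(y,x)^{-1},\qquad |c(y,x)|\leq d(x,y).$$
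A closed path shorter than the girth reduces to a point by cancelling backtracks, so for $x,y,z\in G_n$,
\begin{equation}\label{cocycle}
c(z,y)c(y,x)=c(z,x)\quad\text{if}\quad d(x,y)+d(y,z)+d(z,x)<\girth(G_n).
\end{equation}

\begin{definition}\label{adef}
Let $A=D\rtimes F$ be the full crossed product for the action $\alpha_g(d)(x)=d(g^{-1}x)$, and let $u_g\in M(A)$ be the canonical unitaries. Sending $u_g$ to the permutation of $l^2(X,H)$ defined by $g$ maps the algebraic crossed product into $\C[X]$. This gives a $*$-homomorphism
$$\pi:A\to\cm$$
that is the identity on $D$.

The characteristic function $1_N$ of $X_{\geq N}$ is a central multiplier of $A$. Let $I$ be the ideal $\{a\in A:\|1_Na\|\to0\text{ as }N\to\infty\}$, and note that $\pi(I)\subseteq\K_X$.

The \emph{lift} of a bounded finite propagation operator $T$ is the finite sum $\wt T=\sum_gT_gu_g\in M(A)$, where $T_g\in l^\infty(X,\mathcal{B}(H))$ is given by
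$$
T_g(y)=\begin{cases}T_{y,g^{-1}y}&\text{if }c(y,g^{-1}y)=g,\\0&\text{otherwise.}\end{cases}
$$
\end{definition}

Lifting is linear, preserves adjoints, and takes $\C[X]$ into $A$. The algebra $A/I$ is the direct limit of the direct summands $1_NA$ of $A$. Continuity of $K$-theory therefore gives the following.
\begin{enumerate}
\item[(C)] The map $K_*(A)\to K_*(A/I)$ is onto, and each element of its kernel vanishes in some $K_*(1_NA)$.
\end{enumerate}

The next lemma provides the retraction.

\begin{lemma}\label{lift}
\begin{enumerate}[(i)]
\item The map $T\mapsto\wt T+I$ on $\C[X]$ extends to a $*$-homomorphism $\sigma:\cm\to A/I$. Its composition with the map $A/I\to\cm/\K_X$ induced by $\pi$ is the quotient map.
\item If $P$ represents a cycle, then $\wt P^2-\wt P\in A$ and $e^{2\pi i\wt P}\in1+A$. Moreover
$$\pi(e^{2\pi i\wt P})=e^{2\pi iP}\quad\text{and}\quad\sigma(e^{2\pi iP})=e^{2\pi i\wt P}+I.$$
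\end{enumerate}
\end{lemma}

\begin{proof}
Let $T,T'$ be bounded operators of propagation at most $r$. Choose $N$ so that $\girth(G_n)>4r$ and $d(G_n,X\setminus G_n)>r$ for $n\geq N$, and let $z\in X_{\geq N}$. The coefficient of $u_g$ at $z$ in $\wt T\,\wt{T'}$ is the sum of the products $T_{z,y}T'_{y,x}$ with $c(z,y)c(y,x)=g$. In $\wt{TT'}$ it is the sum of those with $c(z,x)=g$. By line \eqref{cocycle} these agree, so
\begin{equation}\label{mult}
1_N\wt T\,\wt{T'}=1_N\wt{TT'}.
\end{equation}
Hence $\sigma$ is a $*$-homomorphism on $\C[X]$, and it extends by the universal property of $\cm$. The operator $\pi(\wt T)$ is obtained from $T$ by deleting the finitely many non-zero entries that join different graphs. This proves (i).

For (ii), note that $P_{y,x}=0$ unless $x,y$ are equal or adjacent, and that in the second case $P_{y,x}$ is supported within $1/4$ of the midpoint of $[x,y]$. So $P_{z,y}P_{y,x}=0$ if $x,y,z$ are distinct. If they are not distinct, then $c(z,y)c(y,x)=c(z,x)$. The computation above now gives $\wt P^2-\wt P=\wt{P^2-P}\in A$.

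Write $e^{2\pi it}-1=(t^2-t)h(t)$ with $h$ entire. Let $f(t)$ be the product of $t^2-t$ with a Taylor polynomial of $h$. Then $f(P)\in\C[X]$ and $f(\wt P)\in A$. We have $\pi(f(\wt P))=f(P)$, as $P$ has no entries between different graphs, and $\sigma(f(P))=f(\wt P)+I$ by line \eqref{mult}. Passing to the limit gives the result.
\end{proof}

\begin{definition}\label{inddef}
For $x\in X$, let $\lambda_x$ be the representation of $A$ on $l^2(F,H)$ given by
$$
\lambda_x(d)(\delta_w\otimes\xi)=\delta_w\otimes d(wx)\xi,\qquad\lambda_x(u_g)(\delta_w\otimes\xi)=\delta_{gw}\otimes\xi.
$$
For $s\in\Sigma$, let $W_s$ be the set of reduced words whose last (rightmost) letter is $s$, and let $p_s$ be the projection onto $l^2(W_s)$. In the Cayley tree, whose edges are the pairs $\{w,tw\}$ with $t\in\Sigma$, the set $W_s$ is the half-tree cut off by the edge $\{1,s\}$. Hence $p_s$ commutes with $\lambda_x(A)$ modulo compact operators. For an invertible matrix $v$ over the unitization of $A$, put
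$$
\ind[v](x,s)=\Index\big(p_s\lambda_x(v)p_s\big),
$$
computed on the range of $p_s$. This defines the \emph{half-tree index}, a homomorphism $\ind:K_1(A)\to\Z^{X\times\Sigma}$.
\end{definition}

Here are the two results that we need. Neither depends on the girth.

\begin{theorem}\label{pv}
The map $K_0(D)\to K_0(A)$ is surjective, and the half-tree index is injective.
\end{theorem}

\begin{proposition}\label{index}
\begin{enumerate}[(i)]
\item If $T$ is a matrix over $\C[X]$ and $v=1+1_N\wt T$ is invertible, then $\ind[v]$ is a cycle.
\item If $P$ represents the cycle $\zeta$, then $\ind[e^{2\pi i\wt P}]=-\zeta$.
\end{enumerate}
\end{proposition}

Before applying them, we deal with the domain of $\mu$. The fact about Rips complexes used here is known; see \cite{Ad}.

\begin{lemma}\label{rips}
The map $j$ is surjective. It annihilates the finitely supported cycles, and the finitely supported elements of $K_0(|X|)=\prod_n\Z$ with sum zero.
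\end{lemma}

\begin{proof}
Let $R\geq1$ be an integer, and let $G$ be a connected graph of girth greater than $3R$, with universal covering tree $\wt G$. We claim that $|G|\subseteq P_R(G)$ is a homotopy equivalence. Closed paths of length at most $3R$ lift to closed paths. So $P_R(\wt G)\to P_R(G)$ is an isomorphism on the closed star of each vertex, and is a covering with the same deck group as $\wt G\to G$. In the Rips complex of a finite tree, sliding a leaf to its neighbour is a deformation retraction, since it brings the leaf closer to every other vertex. Hence $P_R(\wt G)$ is contractible. The inclusion $|G|\subseteq P_R(G)$ is thus a map of aspherical complexes that is bijective on fundamental groups, which proves the claim.

Given $R$, for large $N$ we have
$$P_R(X)=P_R(X_{<N})\sqcup\bigsqcup_{n\geq N}P_R(G_n),$$
and the claim applies to every $G_n$ with $n\geq N$. As $K$-homology takes disjoint unions to products, classes on the second part come from $|X|$. At a larger scale $X_{<N}$ spans a simplex, so classes on the first part become multiples of the class of a vertex. Thus $j$ is onto. The second assertion holds because classes on $|X_{<N}|$ also factor through this simplex.
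\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{pv} and Proposition \ref{index}]
By Lemma \ref{rips}, it is enough to show that $\mu j$ is onto and that its kernel consists of classes of the kinds listed there.

\medskip\noindent\emph{Surjectivity in degree zero.} Let $\eta\in K_0(\cm)$. By (C), $\sigma_*\eta$ is the image of some $\xi\in K_0(A)$. By Lemma \ref{lift}(i), $\eta-\pi_*\xi$ vanishes modulo $\K_X$, so it comes from $K_0(\K_X)$. That group is generated by a rank one projection in $D$, and $\xi$ comes from $K_0(D)$ by Theorem \ref{pv}. So $\eta$ comes from $K_0(D)$, and is in the image of $\mu j$ by (F2).

\medskip\noindent\emph{The kernel in degree zero.} By (F1) and (F2), a class in the kernel is given by some $m\in\Z^X=K_0(D)$ that vanishes in $K_0(\cm)$, and so in $K_0(C^*(X))$. Let $C_N$ be the algebra of operators in $C^*(X)$ that are block diagonal for the partition $X_{<N},G_N,G_{N+1},\dots$. These algebras increase, contain $D$, and have dense union, so $m$ vanishes in some $K_0(C_N)$. Compression to any one block is a $*$-homomorphism from $C_N$ to the compact operators. Hence $m$ has sum zero on each block, as required.

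\medskip\noindent\emph{Surjectivity in degree one.} Write $\eta\in K_1(\cm)$ as $[1+T]$, where $T$ is a matrix over $\C[X]$. Applying $\sigma$ shows that $1+\wt T$ is invertible modulo $I$. By the definition of $I$, the element $v=1+1_N\wt T$ is then invertible for large $N$. Since $\pi(v)$ agrees with $1+T$ modulo $\K_X$, and $K_1(\K_X)=0$, we have $\pi_*[v]=\eta$.

By Proposition \ref{index}(i), $\zeta=-\ind[v]$ is a cycle; let $P$ represent it. By Proposition \ref{index}(ii), $v$ and $e^{2\pi i\wt P}$ have the same half-tree index, so they have the same class by Theorem \ref{pv}. Lemma \ref{lift}(ii) now gives $\eta=[e^{2\pi iP}]=\mu j(\zeta)$.

\medskip\noindent\emph{The kernel in degree one.} Suppose that $\mu j(\zeta)=0$, and let $P$ represent $\zeta$. Applying $\sigma$ shows that $[e^{2\pi i\wt P}]$ vanishes in $K_1(A/I)$, and so by (C) in some $K_1(1_NA)$. For $x\in X_{\geq N}$ the representation $\lambda_x$ factors through $1_NA$. By Proposition \ref{index}(ii), $\zeta$ therefore vanishes on $X_{\geq N}$, so it is finitely supported.
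\end{proof}

\begin{remark}
The proof also exhibits the groups:
$$
K_0(\cm)\cong\frac{\prod_n\Z}{\{m\in\oplus_n\Z:\sum m_n=0\}},\qquad K_1(\cm)\cong\frac{\prod_nH_1(G_n;\Z)}{\oplus_nH_1(G_n;\Z)}.
$$
The maximal norm on the Roe algebra is what allows $\sigma$ to be extended in Lemma \ref{lift}.
\end{remark}

It remains to prove Theorem \ref{pv} and Proposition \ref{index}.

\section{A Toeplitz extension for the free group}\label{toepsec}

In this section we prove Theorem \ref{pv}. We first recall Cuntz's notion of a quasi-homomorphism; see \cite[Chapter 3]{CMR}.

Let $\phi,\psi:B\to M(C)$ be $*$-homomorphisms that agree modulo $C$. The algebra of pairs $(m,m')\in M(C)\oplus M(C)$ with $m-m'\in C$ is an extension of $M(C)$ by $C\oplus0$, split by the diagonal. Its $K$-theory is therefore $K_*(C)\oplus K_*(M(C))$. Write
$$[\phi,\psi]:K_*(B)\to K_*(C)$$
for the first component of the map induced by $(\phi,\psi)$. It has the following properties.
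\begin{enumerate}[(Q1)]
\item It is natural for non-degenerate inclusions of $C$. It is unchanged by point-norm homotopies of pairs, and by conjugating both maps by the same isometry in $M(C)$.
\item It is additive over orthogonal sums, $[\phi,\phi]=0$, and $[\phi,0]=\phi_*$ if $\phi(B)\subseteq C$.
\item $[\phi,\psi]+[\psi,\chi]=[\phi,\chi]$.
\end{enumerate}
The first two follow from the corresponding properties of $*$-homomorphisms. For the third, the algebra of triples has $K$-theory $K_*(C)\oplus K_*(C)\oplus K_*(M(C))$, and the identity holds on each summand.

Let $\K_F=\K(l^2(F))$, with matrix units $e_{w,w'}$, and put $p_1=e_{1,1}$, so that $1=p_1+\sum_{s\in\Sigma}p_s$. As $D\subseteq A$ is non-degenerate, $M(\K_F\otimes D)\subseteq M(\K_F\otimes A)$. We let these algebras act on the Hilbert module $l^2(F)\otimes A$. The regular representation $\lambda:A\to M(\K_F\otimes D)$ is given by
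$$
\lambda(d)=\sum_we_{w,w}\otimes\alpha_w^{-1}(d),\qquad\lambda(u_g)=\sum_we_{gw,w}\otimes1,
$$
and its evaluation at $x\in X$ is $\lambda_x$. For $a\in A$, both $[p_s,\lambda(a)]$ and $p_1\lambda(a)$ lie in $\K_F\otimes D$, as one sees by taking $a=du_g$.

\begin{definition}
The \emph{Toeplitz algebra} $\T$ consists of the pairs $(a,m)$ in $A\oplus M(\K_F\otimes D)$ such that
$$m=\sum_{s\in\Sigma}p_smp_s\quad\text{and}\quad m-\lambda(a)\in\K_F\otimes D.$$
Write $q(a,m)=a$ and $\tau(a,m)=m$.
\end{definition}

The map $q$ is onto, since we may take $m=\sum_sp_s\lambda(a)p_s$. This gives an extension
\begin{equation}\label{ext}
0\to\bigoplus_{s\in\Sigma}\K(l^2(W_s))\otimes D\to\T\xrightarrow{q}A\to0.
\end{equation}

We will compare $\lambda$, which acts on the vertices of the Cayley tree, with a representation $\epsilon$ on the edges. For $s\in S$, consider the unitary
$$r_s=\sum_we_{ws,w}\otimes u_s^*\in M(\K_F\otimes A).$$
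It commutes with each $\lambda(d)$ and $\lambda(u_g)$. Conjugation by $r_s$ is a shift combined with $\alpha_s^{-1}$, so it preserves $\K_F\otimes D$ and $M(\K_F\otimes D)$. Since $W_{s^{-1}}s=F\setminus W_s$, we have $r_sp_{s^{-1}}r_s^*=1-p_s$. Hence
$$V_s=p_s+r_sp_{s^{-1}}\quad\text{satisfies}\quad V_sV_s^*=1,\quad V_s^*V_s=p_s+p_{s^{-1}}.$$
Define $*$-homomorphisms $\epsilon,\kappa:A\to M(\K_F\otimes A)$, with orthogonal ranges, by
$$
\epsilon(a)=\sum_{s\in S}V_s^*\lambda(a)V_s,\qquad\kappa(a)=e_{1,1}\otimes a.
$$

\begin{lemma}\label{rotate}
The maps $\lambda$ and $\epsilon$ agree modulo $\K_F\otimes A$, and $[\lambda,\epsilon]=\kappa_*$.
\end{lemma}

\begin{proof}
Put $\rho=\epsilon+\kappa$. Each $V_s$ commutes with $\lambda(D)$, so $\rho=\lambda$ on $D$. Let $t\in S$. If $w\neq1,t^{-1}$, then $w$ and $tw$ have the same last letter, so $\rho(u_t)$ and $\lambda(u_t)$ agree on $\delta_w\otimes A$. In the other two cases,
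$$
\rho(u_t)(\delta_1\otimes b)=\delta_1\otimes u_tb,\qquad\rho(u_t)(\delta_{t^{-1}}\otimes b)=\delta_t\otimes u_t^*b.
$$
Thus $\rho(u_t)=\lambda(u_t)Z_t$, where $Z_t$ is the self-adjoint unitary that exchanges $\delta_1\otimes b$ with $\delta_{t^{-1}}\otimes u_tb$ and fixes the other summands. It commutes with $\lambda(D)$, because $\rho(u_t)$ and $\lambda(u_t)$ implement the same automorphism of that algebra.

Let $Q_t$ be the projection $(1-Z_t)/2$, and for $\theta\in[0,\pi]$ set
$$
\rho_\theta(d)=\lambda(d),\qquad\rho_\theta(u_t)=\lambda(u_t)e^{i\theta Q_t}\quad(t\in S).
$$
As $F$ is free, this is a covariant pair, and so it defines a $*$-homomorphism $\rho_\theta$ on the full crossed product $A$. We have $\rho_0=\lambda$ and $\rho_\pi=\rho$.

For each $g\in F$, the difference $\rho_\theta(u_g)-\lambda(u_g)$ is a matrix over $M(A)$ with finitely many non-zero entries, and it is norm continuous in $\theta$. Hence $\rho_\theta(a)-\lambda(a)$ is a continuous path in $\K_F\otimes A$ for $a=du_g$, and by density for all $a\in A$. Therefore $[\lambda,\rho]=[\lambda,\lambda]=0$, and
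$$[\lambda,\epsilon]=[\lambda,\rho]+[\epsilon+\kappa,\epsilon]=\kappa_*.\qedhere$$
\end{proof}

\begin{lemma}\label{factor}
The image of $q_*:K_*(\T)\to K_*(A)$ is contained in the image of $K_*(D)$.
\end{lemma}

\begin{proof}
For $s\in S$, define a $*$-homomorphism $\tau_s:\T\to M(\K_F\otimes D)$ by
$$
\tau_s(\cdot)=V_s\tau(\cdot)V_s^*=p_s\tau(\cdot)p_s+r_sp_{s^{-1}}\tau(\cdot)p_{s^{-1}}r_s^*.
$$
Modulo $\K_F\otimes D$ we have
$$\tau_s(a,m)\equiv p_s\lambda(a)p_s+(1-p_s)\lambda(a)(1-p_s)\equiv\lambda(a).$$
Moreover $\tau=\sum_{s\in S}V_s^*\tau_sV_s$ and $\epsilon q=\sum_{s\in S}V_s^*(\lambda q)V_s$, and these sums are orthogonal. By Lemma \ref{rotate} and (Q1)--(Q3),
$$
\kappa_*q_*=[\lambda q,\epsilon q]=[\lambda q,\tau]+[\tau,\epsilon q]=[\lambda q,\tau]+\sum_{s\in S}[\tau_s,\lambda q].
$$
In the last expression, each pair takes values in $M(\K_F\otimes D)$ and agrees modulo $\K_F\otimes D$. So $\kappa_*q_*$ factors through $K_*(\K_F\otimes D)$. As $\kappa_*$ is the stabilization isomorphism, the lemma follows.
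\end{proof}

\begin{proof}[Proof of Theorem \ref{pv}]
Since $K_1(D)=0$, the six-term sequence of line \eqref{ext} shows that $q_*$ is onto in degree zero. By Lemma \ref{factor}, so is $K_0(D)\to K_0(A)$.

In degree one, Lemma \ref{factor} shows that $q_*=0$. Hence the boundary map
$$\partial:K_1(A)\to\bigoplus_{s\in\Sigma}K_0(D)=\Z^{X\times\Sigma}$$
is injective. Evaluating $\tau$ at $x$ and compressing by $p_s$ maps the extension \eqref{ext} to the Calkin extension of $l^2(W_s,H)$. By naturality, the $(x,s)$ coordinate of $\partial[v]$ is the Fredholm index of $p_s\lambda_x(v)p_s$. Thus $\partial=\ind$.
\end{proof}

\section{Computation of the half-tree indices}\label{indsec}

In this section we prove Proposition \ref{index}. Fix $x\in G_n$. Let $\Phi$ be the subgraph of the Cayley tree with vertex set $F$ in which $w$ is joined to $tw$ when $(wx,t)\in E$. The map $w\mapsto wx$ is a covering $|\Phi|\to|G_n|$.

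By definition, the $(gw,w)$ entry of $\lambda_x(\wt T)$ is $T_{gwx,wx}$ if $c(gwx,wx)=g$, and is zero otherwise. In the first case, the chosen path from $wx$ to $gwx$ lifts to a path in $\Phi$ from $w$ to $gw$. So $\lambda_x(\wt T)$ preserves each component of $\Phi$. If $(x,s)\notin E$ then $W_s$ is a union of components, whence
\begin{equation}\label{nonedge}
[p_s,\lambda_x(\wt T)]=0\quad\text{for }(x,s)\notin E.
\end{equation}

\begin{proof}[Proof of Proposition \ref{index}(i)]
Put $f=\ind[v]$. By line \eqref{nonedge}, $f$ vanishes off $E$.

The invertible operator $\lambda_x(v)$ is block diagonal modulo compacts for the partition $F=\{1\}\sqcup\bigsqcup_sW_s$, and its block at $\{1\}$ is the identity modulo compacts. The indices of the blocks sum to zero, so $\sum_sf(x,s)=0$.

The unitary $\delta_w\mapsto\delta_{ws}$ conjugates $\lambda_{sx}$ to $\lambda_x$, and $p_{s^{-1}}$ to $1-p_s$. So $f(x,s)$ and $f(sx,s^{-1})$ are the indices of the two blocks of $\lambda_x(v)$ for the partition $W_s\sqcup(F\setminus W_s)$, and they also sum to zero.
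\end{proof}

For the second part we use a familiar device, which exchanges the roles of two operators in an index.

\begin{lemma}\label{square}
Let $a,b$ be bounded self-adjoint operators such that $[a,b]$ and $(a^2-a)(b^2-b)$ are compact. Then $1+b(e^{2\pi ia}-1)$ and $1+a(e^{2\pi ib}-1)$ are Fredholm, and their indices are opposite.
\end{lemma}

\begin{proof}
In the Calkin algebra $a$ and $b$ commute, and their joint spectrum lies in
$$L=\{(s,t)\in\R^2:(s^2-s)(t^2-t)=0\}.$$
This union of four lines deformation retracts onto the boundary of the unit square. The functions $1+t(e^{2\pi is}-1)$ and $1+s(e^{2\pi it}-1)$ map $L$ to the unit circle. On the anticlockwise boundary, the first is constant except on the top side, where it winds $-1$ times. The second is constant except on the right side, where it winds $+1$ times. Their product is therefore null-homotopic on $L$, so the product of the two operators has index zero.
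\end{proof}

\begin{proof}[Proof of Proposition \ref{index}(ii)]
By line \eqref{nonedge}, both sides vanish off $E$. Let $e=(x,s)\in E$, and put $a=\lambda_x(\wt P)$. The entry $a_{w,w'}$ is $P_{wx,w'x}$ if $w,w'$ are equal or adjacent in $\Phi$, and is zero otherwise.

The star of $w$ in $|\Phi|$ is a copy of $B_{wx}$, so bounded continuous functions on $|\Phi|$ act diagonally on $l^2(F,H)$. Let $b$ be the function that is $1$ on $W_s$, is $0$ at the other vertices, and is linear on edges. It is constant on every edge except $[1,s]$. Hence the operators
$$b-p_s,\qquad b^2-b,\qquad e^{2\pi ib}-1$$
are supported on $H'=l^2(\{1,s\},H)$. Any element of $\lambda_x(A)$ becomes compact when multiplied on either side by such an operator. By Lemma \ref{lift}(ii), this applies to $a^2-a$ and to $e^{2\pi ia}-1$.

The entry $[a,b]_{w,w'}$ is zero unless $w,w'$ are equal or adjacent in $\Phi$ and one of them lies in $\{1,s\}$. For each of these finitely many pairs, the union of the two closed stars embeds in $|X|$. The entry is therefore an entry of $[P,f]$ for some $f\in C_0(|X|)$, and is compact. So $[a,b]$ is compact, and Lemma \ref{square} applies.

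The operator $1+b(e^{2\pi ia}-1)$ is a compact perturbation of $(1-p_s)+p_se^{2\pi ia}p_s$. Its index is thus $\ind[e^{2\pi i\wt P}](x,s)$.

The operator $1+a(e^{2\pi ib}-1)$ is the identity on the orthogonal complement of $H'$. It is thus block triangular, and has the same index as its compression to $H'$. In the same way, $1+P(\omega_e-1)$ has the same index as its compression to $l^2(\{x,sx\},H)$. When these two subspaces are identified, the compression of $a$ becomes that of $P$, and $e^{2\pi ib}$ becomes $\omega_e$. So the index of $1+a(e^{2\pi ib}-1)$ is $\zeta(e)$ by (F3), and Lemma \ref{square} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} M.~Adamaszek, Clique complexes and graph powers, \emph{Israel J. Math.} 196 (2013), 295--319.

\bibitem{CWY} X.~Chen, Q.~Wang and G.~Yu, The maximal coarse Baum-Connes conjecture for spaces which admit a fibred coarse embedding into Hilbert space, \emph{Adv. Math.} 249 (2013), 88--130.

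\bibitem{Cu} J.~Cuntz, $K$-theoretic amenability for discrete groups, \emph{J. Reine Angew. Math.} 344 (1983), 180--195.

\bibitem{CMR} J.~Cuntz, R.~Meyer and J.~Rosenberg, \emph{Topological and Bivariant $K$-Theory}, Birkh\"auser, 2007.

\bibitem{F} M.~Finn-Sell, Fibred coarse embeddings, a-T-menability and the coarse analogue of the Novikov conjecture, \emph{J. Funct. Anal.} 267 (2014), 3758--3782.

\bibitem{FW} M.~Finn-Sell and N.~Wright, Spaces of graphs, boundary groupoids and the coarse Baum-Connes conjecture, \emph{Adv. Math.} 259 (2014), 306--338.

\bibitem{GWY} G.~Gong, Q.~Wang and G.~Yu, Geometrization of the strong Novikov conjecture for residually finite groups, \emph{J. Reine Angew. Math.} 621 (2008), 159--189.

\bibitem{HK} N.~Higson and G.~Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, \emph{Invent. Math.} 144 (2001), 23--74.

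\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic $K$-Homology}, Oxford University Press, 2000.

\bibitem{JV} P.~Julg and A.~Valette, $K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree, \emph{J. Funct. Anal.} 58 (1984), 194--215.

\bibitem{OY} H.~Oyono-Oyono and G.~Yu, $K$-theory for the maximal Roe algebra of certain expanders, \emph{J. Funct. Anal.} 257 (2009), 3239--3292.

\bibitem{Pi} M.~Pimsner, $KK$-groups of crossed products by groups acting on trees, \emph{Invent. Math.} 86 (1986), 603--634.

\bibitem{PV} M.~Pimsner and D.~Voiculescu, $K$-groups of reduced crossed products by free groups, \emph{J. Operator Theory} 8 (1982), 131--156.

\bibitem{Roe} J.~Roe, Partitioning non-compact manifolds and the dual Toeplitz problem, in \emph{Operator Algebras and Applications, Vol.~1}, London Math. Soc. Lecture Note Ser. 135, Cambridge University Press, 1988, 187--228.

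\bibitem{Tu} J.-L.~Tu, La conjecture de Baum-Connes pour les feuilletages moyennables, \emph{$K$-Theory} 17 (1999), 215--264.

\bibitem{WY1} R.~Willett and G.~Yu, Higher index theory for certain expanders and Gromov monster groups I, \emph{Adv. Math.} 229 (2012), 1380--1416.

\bibitem{WY2} R.~Willett and G.~Yu, Higher index theory for certain expanders and Gromov monster groups II, \emph{Adv. Math.} 229 (2012), 1762--1803.

\bibitem{WYbook} R.~Willett and G.~Yu, \emph{Higher Index Theory}, Cambridge University Press, 2020.

\end{thebibliography}

\end{document}
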